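\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\def\co{\colon\thinspace}
\def\d{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Infinitely many souls of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct open manifolds that carry infinitely many complete metrics of
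nonnegative sectional curvature whose souls have codimension one and are
pairwise non-homeomorphic. One example is $6$-dimensional, and another is
homotopy equivalent to $\RP^7$. We also show that infinitely many
non-homeomorphic orientable souls of dimension $n$ and codimension $k\ge 1$
occur in a single manifold if and only if $n\ge 5$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

By the soul theorem of Cheeger-Gromoll~\cite{CG}, a complete open manifold $N$
of $\sec\ge 0$ is a vector bundle over a closed totally convex submanifold,
its soul. The homotopy type of the soul is that of $N$, but its homeomorphism
type can change with the metric. Let us say that $N$ {\it has infinitely many
souls} if it carries a sequence of complete metrics of $\sec\ge 0$ whose souls
are pairwise non-homeomorphic. This property passes from $N$ to $N\times\R$,
so the difficulty lies in making the codimension of the souls small.

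The first example, with souls of codimension $5$, was found by
Belegradek~\cite{Bel}, and examples with uniform bounds on curvature and
diameter were given by Kapovitch-Petrunin-Tuschmann~\cite{KPT}.
Belegradek-Kwasik-Schultz~\cite[Theorems 1.1--1.2]{BKS} reached codimension
$4$ and asked whether one can go lower. Ottenburger answered this with
examples in codimension $3$~\cite{Ott1}, and then in codimension
$2$~\cite{Ott2}; his souls are circle bundles over $S^2\times S^2$ whose
fundamental groups have order prime to $6$. In codimension $1$ the soul is
known to depend on the metric~\cite[Example 1.10]{BKS}, but to our knowledge
no manifold with infinitely many such souls has been found.

We settle this last case. For $m\ge 2$ let $L$ be the lens space
$S^{2m-1}/\Z_4$, where $\Z_4$ acts on $\C^m$ by scalars, and let $E^{2m}$ be
the total space of the nontrivial real line bundle over $L$.

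\begin{thm}\label{thm: main}
For each $m\ge 2$ the manifold $S^2\times E^{2m}$ carries infinitely many
complete metrics of $\sec\in[0,1]$ whose souls have codimension $1$ and are
pairwise non-homeomorphic. The souls are orientable, homogeneous, and of
diameter $<9$.
\end{thm}

In particular, there is a $6$-manifold with infinitely many souls. The next
result shows that for orientable souls no smaller dimension is possible, and
determines all dimensions and codimensions that occur.

\begin{thm}\label{thm: range}
Let $n\ge 0$ and $k\ge 1$ be integers.\newline
\textup{(i)} There is a manifold with infinitely many orientable souls of
dimension $n$ and codimension $k$ if and only if $n\ge 5$.\newline
\textup{(ii)} If $k\le 3$, there is such a manifold with finite fundamental
group if and only if $n\ge 5$ and $n$ is odd.\newline
In both cases the metrics can be chosen to have $\sec\in[0,1]$ and souls of
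uniformly bounded diameter.
\end{thm}

The necessity of the parity condition in (ii) is~\cite[Theorem 1.3]{BKS}; what
is new there is that no further restriction exists.

Two codimension $1$ souls with trivial normal bundles are h-cobordant, so they
have equal $\rho$-invariants. If the normal bundles are nontrivial, one only
gets an h-cobordism between double covers, and the $\rho$-invariants of deck
transformations outside an index two subgroup are free to vary. In topology
this mechanism goes back to L\'opez de Medrano~\cite{LdM}, and it is also
behind the nonlinear similarities of Cappell-Shaneson~\cite{CS}. L\'opez de
Medrano found infinitely many homotopy projective spaces whose canonical line
bundles have diffeomorphic total spaces, and it was left open
in~\cite[Example 5.3]{BKS} whether such a family can be nonnegatively curved.
We exhibit one that is.

\begin{thm}\label{thm: rp7}
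There are infinitely many pairwise non-homeomorphic closed manifolds of
$\sec\ge 0$ that are homotopy equivalent to $\RP^7$ and that occur as souls in
one and the same open $8$-manifold.
\end{thm}

These souls are quotients of homotopy spheres constructed by
Goette-Kerin-Shankar~\cite{GKS}, who discuss free cyclic actions on their
manifolds in~\cite{GKS-lens}. Our contribution is to show that the
Browder-Livesay invariants of the quotients are unbounded. By contrast, these
invariants vanish for the antipodal quotients of Milnor
spheres~\cite[Theorem 4.3]{Wer}. We do not determine whether the $8$-manifold
can be taken to be $\RP^8$ minus a point.

For $m=2$ the souls in Theorem~\ref{thm: main} are again circle bundles over
$S^2\times S^2$, and the use of $\rho$-invariants to tell such bundles apart
is taken from~\cite{Ott1}. In a recent preprint~\cite{Ott3} Ottenburger
constructs metrics of $\sec>0$ on these bundles, and obtains infinitely many
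positively curved souls of codimension $3$. His metrics and our theorem give:

\begin{cor}\label{cor: positive}
The $6$-manifold $S^2\times E^4$ has infinitely many positively curved souls
of codimension $1$.
\end{cor}

By~\cite[Theorem 1.5]{BKS} and the remark following it, the metrics in each of
Theorem~\ref{thm: main}, Theorem~\ref{thm: rp7}, and
Corollary~\ref{cor: positive} lie in different components of the moduli space
of complete metrics of $\sec\ge 0$, with the topology of smooth convergence on
compact sets. All our codimension $1$ souls have nontrivial normal bundle.
For their fundamental groups this is unavoidable, but the general case of
trivial normal bundles remains open; see Problem~\ref{prob: trivial}.

{\bf Structure of the paper.} Section~\ref{sec: rho} collects the facts about
souls and $\rho$-invariants that we need. In Section~\ref{sec: line} we use
surgery to identify total spaces of line bundles. Theorem~\ref{thm: main},
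Corollary~\ref{cor: positive}, and the existence statements of
Theorem~\ref{thm: range} are proved in Section~\ref{sec: codim 1}.
Section~\ref{sec: rp7} proves Theorem~\ref{thm: rp7}, and
Section~\ref{sec: finite} completes the proof of Theorem~\ref{thm: range}.

{\bf On topological prerequisites.} We use the surgery exact
sequence~\cite[Chapter 10]{Wal}, the $G$-signature theorem~\cite{AS, HZ}, and
the following algebraic facts. If $\pi$ is a finite group, then for any
orientation character $w$ the odd Wall groups $L^s_{2r+1}(\pi,w)$ are
finite~\cite{Wal-forms, HT}. Moreover, $\Wh(\pi)$ is finitely generated, its
standard involution is trivial modulo torsion, and
$\Wh(\Z_2)=0=\Wh(\Z_4)$~\cite{Oli}. Manifolds are smooth and connected unless
stated otherwise, and $B^r$ denotes the closed unit ball in $\R^r$.

\section{Souls in line bundles and $\rho$-invariants}
\label{sec: rho}

A nontrivial real line bundle over $X$ has total space
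$(\hat X\times\R)/\Z_2$, where $\hat X\to X$ is a connected double cover. Any
metric on $X$ thus induces a complete metric on the total space that is
locally a product. The following is well-known.

\begin{lem}\label{lem: soul}
Let $X$, $B$ be closed manifolds of $\sec\ge 0$, where $B$ may be a point, and
give $N=(\hat X\times\R)/\Z_2$ the induced metric. Then for each $k\ge 1$ the
submanifold $X\times B\times\{0\}$ is a soul of $N\times B\times\R^{k-1}$.
\end{lem}
\begin{proof}
Start the soul construction at a point $p$ of this submanifold. A ray from $p$
lifts to a ray in $\hat X\times B\times\R^k$, so it is constant in the compact
factors. Conversely, every half-line in the $\R^k$-factor that starts at a
lift of $p$ projects to a ray. Hence the supremum of the Busemann functions of
rays from $p$ is the distance to $X\times B\times\{0\}$. Its minimum set has
no boundary, so the construction stops there.
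\end{proof}

Let $X$ be a closed oriented manifold of odd dimension with finite fundamental
group $\pi\ne 1$ and universal cover $\tilde X$. Suppose that $\pi$ acts,
preserving orientation, on a compact oriented manifold $Z$ whose boundary
consists of $r\ge 1$ copies of $\tilde X$. Such a $Z$ always exists, even with
a free action. For $g\in\pi\setminus\{1\}$ set
\[
\rho(g,\tilde X)=\tfrac1r\big(\sign(g,Z)-\Phi(g,Z)\big),
\]
where $\Phi(g,Z)$ is the fixed point term of the $G$-signature theorem. This
number does not depend on $Z$~\cite[Section 7]{AS}. We need the value of
$\Phi$ in two cases; see~\cite[Section 6]{AS} and~\cite{HZ}.

(A) Suppose that the fixed point set of $g$ is $S^2$, that its normal bundle
is a sum of complex line bundles with Chern classes $x_1,\dots,x_m$, and that
$g$ acts on it by the scalar $e^{i\theta}$, $0<\theta<2\pi$. Then
\[
\Phi(g,Z)=\pm\Big\langle\prod_{l=1}^m\coth\big(x_l+\tfrac{i\theta}{2}\big),
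[S^2]\Big\rangle.
\]

(B) Suppose that $\dim Z=8$, $g^2=1$, and that all components $X_l$ of the
fixed point set are $4$-dimensional. Then $\Phi(g,Z)=\sum_l X_l\cdot X_l$.
Here the self-intersection number $X_l\cdot X_l$ is the Euler number of the
normal bundle, with twisted coefficients if $X_l$ is non-orientable.

For $\pi=\Z_2$ and $\tilde X$ a homotopy sphere, $\rho$ is the Browder-Livesay
invariant up to normalization~\cite{LdM}. In general we set
\[
\norm{X}=\max_{g\ne 1}\,|\rho(g,\tilde X)|,
\]
which does not depend on the orientation of $X$.

\begin{lem}\label{lem: invariance}
Let $X$, $X'$ be as above. If $X$ is homeomorphic to $X'$, or if
$X\times S^1$ is homeomorphic to $X'\times S^1$, then $\norm X=\norm{X'}$.
\end{lem}
\begin{proof}
In the second case, passing to the covers given by the torsion subgroups of
the fundamental groups yields a homeomorphism $X\times\R\to X'\times\R$. For
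large $t$ the region between the image of $X\times\{0\}$ and $X'\times\{t\}$
is a compact topological h-cobordism, by the argument of~\cite[Lemma
4.8]{BKS}. So in either case $X$, $X'$ are topologically h-cobordant. Use the
h-cobordism to identify fundamental groups and orientations, and choose free
$\pi$-manifolds $Z$, $Z'$ bounded by $r$ copies of $\tilde X$, $\tilde X'$.
Joining $Z$ to $-Z'$ by $r$ copies of the universal cover of the h-cobordism
gives a closed topological manifold with a free $\pi$-action. Its
$g$-signature vanishes for $g\neq 1$ by~\cite[Chapter 14B]{Wal}. Additivity of
the signature then gives $\sign(g,Z)=\sign(g,Z')$.
\end{proof}

\section{Line bundles with diffeomorphic total spaces}
\label{sec: line}

For a compact manifold $Y$ of dimension $\ge 6$, let ${\bf S}_\d(Y)$ be the
smooth simple structure set relative to the boundary. Its elements are
represented by simple homotopy equivalences $f\co Y'\to Y$ that restrict to
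diffeomorphisms $\d Y'\to\d Y$. Two such maps $f_1$, $f_2$ represent the same
element if and only if there is a diffeomorphism $h$ of their domains such
that $f_2\circ h$ agrees with $f_1$ on the boundary and is homotopic to $f_1$
relative to the boundary.

\begin{lem}\label{lem: structure set}
If $\dim Y\ge 6$ is even, $\pi_1(Y)$ is finite, and $H^*(Y,\d Y;\Q)=0$, then
${\bf S}_\d(Y)$ is finite.
\end{lem}
\begin{proof}
In the surgery exact sequence
\[
L^s_{\dim Y+1}(\pi_1(Y),w)\longrightarrow{\bf S}_\d(Y)\longrightarrow
[Y/\d Y,F/O]
\]
the fibers of the second map are orbits of the Wall group, which is finite.
The set on the right is finite by obstruction theory, because $F/O$ is
simply-connected with finitely generated homotopy groups, and $Y/\d Y$ is a
finite complex with trivial reduced rational cohomology.
\end{proof}

Fix $m\ge 2$, and write
\[
E=E^{2m}=(S^{2m-1}\times\R)/\Z_4,\qquad D=(S^{2m-1}\times[-1,1])/\Z_4,
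\]
where the generator acts by $(y,t)\mapsto(iy,-t)$. Then $E$ is diffeomorphic
to the interior of $D$, and $\d D=\RP^{2m-1}$. The double cover $\d D\to L$ is
an isomorphism on rational cohomology, so
\begin{equation}\label{eq: acyclic}
H^*(D,\d D;\Q)=0.
\end{equation}
The unit circle acts on $E$ and $D$ by $\phi_z[y,t]=[zy,t]$. For $a\in\Z$ let
\[
N_a=(S^3\times E)/S^1,\qquad z\cdot(x,u)=(zx,\phi_z^a(u)),
\]
where $S^3\subset\C^2$. Thus $N_a$ is the $E$-bundle over $S^2$ whose
clutching function is the loop $\phi^{\pm a}$. It is also a nontrivial line
bundle over
\[
M_a=(S^3\times L)/S^1.
\]

\begin{prop}\label{prop: diffeo}
There is an integer $c\ge 1$, depending only on $m$, such that $N_a$ is
diffeomorphic to $S^2\times E$ whenever $c$ divides $a$.
\end{prop}
\begin{proof}
We first deform $\phi^2$ into a loop of diffeomorphisms that fix $\d D$. The
point is that all of $SO_{2m}$ acts on $\d D$, although only $U_m$ need act on
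$L$. Since $\pi_1(SO_{2m})=\Z_2$, there is a smooth family of loops
$A_t\co S^1\to SO_{2m}$, $t\in[0,1]$, with $A_t(1)=I$, such that $A_t(z)$ is
the scalar $z^2$ for $t\le\frac13$, and $A_t(z)=I$ for $t\ge\frac23$. Every
point of $D$ is of the form $[y,t]$ with $t\ge 0$, and if $t>0$, then $y$ is
unique up to sign. Hence for $r\in[0,1]$ the formula
\[
[y,t]\longmapsto[A_{rt}(z)y,\,t],\qquad 0\le t\le 1,
\]
defines a diffeomorphism of $D$; near $t=0$ it equals $\phi_z^2$. For $r=0$ we
get $\phi_z^2$ everywhere. For $r=1$ we get a diffeomorphism $\psi_z$ that is
the identity on the collar $\{t\ge\frac23\}$. So for each $l\in\Z$ the
clutching functions $\phi^{2l}$ and $\psi^l$ define isomorphic $D$-bundles
over $S^2$.

Let $\mathcal F$ be the monoid of continuous self-maps of $D$ that are the
identity on this collar. By obstruction theory, $\pi_1(\mathcal F,\mathrm{id})$
has a finite normal series whose quotients are subquotients of the groups
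\[
H^p(D,\d D;\pi_{p+1}(D)),\qquad 1\le p\le 2m.
\]
The coefficients are finitely generated. They are untwisted because
$D\simeq L$ and the deck transformations of $S^{2m-1}\to L$ are homotopic to
the identity. By~\eqref{eq: acyclic} all these groups are finite, and hence so
is $\pi_1(\mathcal F,\mathrm{id})$. Pointwise composition of loops induces the
group law on $\pi_1(\mathcal F,\mathrm{id})$, so for some $e\ge 1$ the loop
$\psi^e$ extends to a map $B^2\to\mathcal F$.

Set $Y=B^2\times D$. The extension defines a map $\Psi\co Y\to Y$ over $B^2$
that equals $(z,u)\mapsto(z,\psi_z^e(u))$ on $S^1\times D$, and is the
identity near $B^2\times\d D$. In particular, $\Psi$ is the identity near the
corner of $Y$, which we smooth, and $\Psi$ restricts to a diffeomorphism of
$\d Y$. As $B^2$ is contractible, $\Psi$ is freely homotopic to the identity.
So it is a homotopy equivalence, and it is simple because $\Wh(\Z_4)=0$. Thus
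the iterates $\Psi^l$, $l\ge 0$, represent elements of ${\bf S}_\d(Y)$.

Now $\dim Y=2m+2\ge 6$, and $H^*(Y,\d Y;\Q)=0$ by~\eqref{eq: acyclic} and the
K\"unneth formula. By Lemma~\ref{lem: structure set} there are $l>l'$ such
that $\Psi^l$ and $\Psi^{l'}$ represent the same element. This gives a
diffeomorphism $h$ of $Y$ with $\Psi^{l'}\circ h=\Psi^l$ on $\d Y$. Hence $h$
is the identity on $B^2\times\d D$, and is given on $S^1\times D$ by the loop
$\psi^{e(l-l')}$. By uniqueness of collars we may assume that $h$ is a product
near $\d Y$.

Let $c=2e(l-l')$. For each $s\in\Z$ the diffeomorphism $h^s$ of $B^2\times D$
extends the clutching function $\psi^{cs/2}$. Using $h^s$ over one hemisphere
and the identity over the other, we see that the total space of the
corresponding $D$-bundle is diffeomorphic to $S^2\times D$. It remains to pass
to interiors.
\end{proof}

The next result is a weak form of what is proved in~\cite{LdM}, and we include
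the short argument.

\begin{prop}\label{prop: rp7 bundles}
The total spaces of the nontrivial real line bundles over closed manifolds
homotopy equivalent to $\RP^7$ lie in finitely many diffeomorphism types.
\end{prop}
\begin{proof}
Let $R$ be such a manifold, and let $Y_R$ be the disk bundle of the line
bundle. Its boundary is the homotopy sphere $\tilde R$. A homotopy equivalence
$R\to\RP^7$ induces a homotopy equivalence of pairs
$(Y_R,\tilde R)\to(Y_{\RP^7},S^7)$. Orient $\tilde R$ so that it maps to $S^7$
with degree one. There are only finitely many oriented homotopy
$7$-spheres~\cite{KM}, so we may fix $R_0$ and consider only those $R$ for
which $\tilde R$ is orientation-preserving diffeomorphic to $\tilde R_0$.

For such $R$ there is a homotopy equivalence of pairs
$(Y_R,\tilde R)\to(Y_{R_0},\tilde R_0)$ of degree one on the boundary. By
Hopf's theorem and homotopy extension we may assume that it is a diffeomorphism
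on the boundary, and it is simple as $\Wh(\Z_2)=0$. So it represents an
element of ${\bf S}_\d(Y_{R_0})$. This set is finite by
Lemma~\ref{lem: structure set}, because $\tilde R_0\to R_0$ is an isomorphism
on rational cohomology.
\end{proof}

\section{Infinitely many souls of codimension $1$}
\label{sec: codim 1}

We keep the notations of Section~\ref{sec: line}. The manifold $M_a$ is
orientable of dimension $2m+1$. Its universal cover is
$\tilde M_a=(S^3\times S^{2m-1})/S^1$, and the deck group $\Z_4$ acts by
scalars on the second factor.

\begin{prop}\label{prop: rho}
$\norm{M_a}=2m|a|$.
\end{prop}
\begin{proof}
The manifold $\tilde M_a$ is the equivariant boundary of
$Z=(S^3\times B^{2m})/S^1$. This is the disk bundle of the sum of $m$ copies
of a complex line bundle over $S^2$ whose Chern class $x$ satisfies
$\langle x,[S^2]\rangle=\pm a$. Since $Z\simeq S^2$ and $m+1\ge 3$, the middle
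cohomology of $Z$ vanishes, so $\sign(g,Z)=0$ for all $g$. Each $g\ne 1$ fixes
exactly the zero section, and formula (A) applies. As $x^2=0$, we have
\[
\coth\big(x+\tfrac{\pi i}{4}\big)=-i+2x,\quad
\coth\big(x+\tfrac{\pi i}{2}\big)=x,\quad
\coth\big(x+\tfrac{3\pi i}{4}\big)=i+2x.
\]
Taking $m$th powers and evaluating on $[S^2]$ gives
$|\rho(\pm i,\tilde M_a)|=2m|a|$ and $\rho(-1,\tilde M_a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Give $S^3\times S^{2m-1}\times\R$ the product of the unit round metrics and
the standard metric on $\R$, which has $\sec\in[0,1]$. Then $N_a$ is its
quotient by a free isometric action of $S^1\times\Z_4$, and we give $N_a$ the
quotient metric. The circle action is generated by the Killing field
$\xi(x,y,t)=(ix,iay,0)$. It has constant length $\sqrt{1+a^2}$, and
$|\nabla_v\xi|\le\max\{1,|a|\}$ for unit vectors $v$. By O'Neill's formula,
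the curvature of a horizontal plane with orthonormal basis $v,v'$ increases in
the quotient by
\[
3\,\langle\nabla_v\xi,v'\rangle^2/|\xi|^2\in[0,3].
\]
So $N_a$ has $\sec\in[0,4]$. Its metric is the one induced by the quotient
metric on $M_a$, so $M_a$ is a soul by Lemma~\ref{lem: soul}. The group
$U_2\times U_m$ acts transitively and isometrically on $M_a$, and the diameter
of $M_a$ is at most that of $S^3\times S^{2m-1}$, which is $\sqrt2\,\pi$.
After doubling all lengths we get $\sec\in[0,1]$ and a soul of diameter at
most $2\sqrt2\,\pi<9$.

Let $a$ run over the positive multiples of the integer $c$ of
Proposition~\ref{prop: diffeo}. Then each $N_a$ is diffeomorphic to
$S^2\times E$, while the souls $M_a$ are pairwise non-homeomorphic by
Proposition~\ref{prop: rho} and Lemma~\ref{lem: invariance}.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm: range}]
If $n=2m+1\ge 5$, take $S^2\times E^{2m}\times\R^{k-1}$, whose fundamental
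group is $\Z_4$. If $n=2m+2\ge 6$, take
$S^2\times E^{2m}\times S^1\times\R^{k-1}$. In both cases use the products of
the metrics just constructed with fixed flat metrics. By Lemma~\ref{lem: soul}
the souls are $M_a$ and $M_a\times S^1$, respectively, and they are pairwise
non-homeomorphic by Proposition~\ref{prop: rho} and
Lemma~\ref{lem: invariance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: positive}]
For $m=2$ the manifold $M_a$ is the quotient of $S^3\times S^3$ by the kernel
of the character $(z_1,z_2)\mapsto z_1^{-4a}z_2^4$ of the Hopf torus. So it is
the principal circle bundle over $S^2\times S^2$ whose Euler class has
coordinates $\pm(4a,-4)$. By~\cite[Theorem 1.1]{Ott3}, such a bundle admits a
metric of $\sec>0$ whenever both coordinates are nonzero. Apply
Lemma~\ref{lem: soul} to these metrics, with $a$ a positive multiple of $c$.
\end{proof}

\begin{rmk}
Suppose that $\pi_1(N)$ and its Whitehead group are finite, as is the case for
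$\Z_2$ and $\Z_4$. Then the souls in $N$ that have dimension $\ge 5$,
codimension $\le 2$, and trivial normal bundle lie in finitely many
diffeomorphism types. Indeed, they lie in finitely many h-cobordism classes
by~\cite[Proposition 5.10]{BKS}, and each class is finite by the s-cobordism
theorem. With trivial normal bundles the best known codimension is still
$3$~\cite{Ott1}. Codimension $1$ would follow from a positive answer to the
next problem, which $\rho$-invariants cannot decide.
\end{rmk}

\begin{prob}\label{prob: trivial}
Can an h-cobordism class contain infinitely many pairwise non-homeomorphic
closed manifolds of $\sec\ge 0$?
\end{prob}

\section{Homotopy projective spaces as souls}
\label{sec: rp7}

We recall the manifolds of~\cite{GKS}. View $S^3$ as the group of unit
quaternions, and let $Q$ be the subgroup generated by $i$, $j$. Let
$G=S^3\times S^3\times S^3$, and let $H\subset G$ be the diagonal copy of $Q$.
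Let $\ba=(a_1,a_2,a_3)$ and $\bb=(b_1,b_2,b_3)$ be triples of integers
congruent to $1$ mod $4$ such that
\[
\gcd(a_1,a_2\pm a_3)=1=\gcd(b_1,b_2\pm b_3).
\]
Let $K_-$ and $K_+$ be the subgroups of $G$ generated by $H$ and by the
circles
\[
\gamma(\theta)=(e^{ia_1\theta},e^{ia_2\theta},e^{ia_3\theta})
\quad\text{and}\quad(e^{jb_1\theta},e^{jb_2\theta},e^{jb_3\theta}),
\]
respectively. The group $K_-$ acts on $B^2\subset\C$ so that $\gamma(\theta)$
is multiplication by $e^{4i\theta}$, and $(j,j,j)$ is complex conjugation. The
stabilizer of $1$ is $H$. The group $K_+$ acts on $B^2$ in the same way, with
the roles of $i$ and $j$ exchanged. Set
\[
P_{\ba,\bb}=(G\times_{K_-}B^2)\cup_{G/H}(G\times_{K_+}B^2),\qquad
e(\ba,\bb)=\frac{a_1^2(b_2^2-b_3^2)-b_1^2(a_2^2-a_3^2)}{8}.
\]
By Grove-Ziller~\cite{GZ}, the manifold $P_{\ba,\bb}$ has a $G$-invariant
metric of $\sec\ge 0$. By~\cite[Theorem B and Section 2]{GKS}, the subgroup
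$1\times\Delta S^3$ acts freely on $P_{\ba,\bb}$, the quotient $M_{\ba,\bb}$
is a $2$-connected $7$-manifold, and
\[
H^4(M_{\ba,\bb};\Z)\cong\Z/e(\ba,\bb)\Z.
\]
The quotient metric on $M_{\ba,\bb}$ has $\sec\ge 0$, and the central element
$(1,-1,1)\in G$ induces an isometric involution $\tau$ of $M_{\ba,\bb}$.

Let $G$ act on $B^4\subset\mathbb H$ by $(q_1,q_2,q_3)v=q_2vq_3^{-1}$, and set
\[
V_{\ba,\bb}=(P_{\ba,\bb}\times B^4)/(1\times S^3\times S^3).
\]
The stabilizer of $1\in B^4$ in $1\times S^3\times S^3$ is
$1\times\Delta S^3$. Hence $V_{\ba,\bb}$ is an orbifold with boundary
$M_{\ba,\bb}$, and $\tau$ extends to it by $v\mapsto-v$. The decomposition of
$P_{\ba,\bb}$ gives
\begin{equation}\label{eq: V}
V_{\ba,\bb}=V_-\cup V_+,\qquad V_\pm=S^3\times_{K_\pm}(B^2\times B^4),
\end{equation}
where $K_\pm$ acts on $S^3$ through the first projection $G\to S^3$, and the
pieces are glued by the identity of $S^3\times_H(\{1\}\times B^4)$. Write
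points of $B^2\times B^4$ as $(z_0,\,z_1+z_2j)$ with $z_l\in\C$. Then
$(j,j,j)\in K_-$ acts on $(z_0,z_1,z_2)$ by complex conjugation, and
$\gamma(\theta)$ acts diagonally with weights
\begin{equation}\label{eq: weights}
(w_0,w_1,w_2)=(4,\ a_2-a_3,\ a_2+a_3).
\end{equation}
If $a_1=b_1=1$, then $K_\pm$ act freely on $S^3$, and $V_{\ba,\bb}$ is a
linear $B^4$-bundle over $S^4$; cf.~\cite{GZ}. By the Gysin sequence its Euler
number is $\pm e(\ba,\bb)$.

From now on we take, for $s\in\Z$,
\[
\ba=(-3,\ 1+36s,\ -3-36s),\qquad\bb=(1,\ 1-4s,\ 1+4s).
\]
Then $(w_0,w_1,w_2)=(4,\,4+72s,\,-2)$, the gcd conditions hold, and
\[
8\,e(\ba,\bb)=9(-16s)+2(4+72s)=8.
\]
So $\Sigma_s:=M_{\ba,\bb}$ is a homotopy sphere.

\begin{prop}\label{prop: BL}
The involution $\tau$ acts freely on $\Sigma_s$, and
$R_s=\Sigma_s/\tau$ satisfies $\norm{R_s}\ge 32|s|-4$.
\end{prop}
\begin{proof}
We resolve the singularities of $V_{\ba,\bb}$ and apply formula (B).

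{\it The resolution.} Since $b_1=1$, the piece $V_+$ is a manifold. The kernel
of $K_-\to S^3$ is the group $C$ of order $3$ generated by $\gamma(2\pi/3)$.
All three weights $w_l$ are congruent to $1$ mod $3$, so $C$ acts on $\C^3$ as
the group of scalar cube roots of unity. The quotient $K=K_-/C$ is the
subgroup of $S^3$ generated by $j$ and the circle $\{e^{i\vartheta}\}$, where
$\vartheta=-3\theta$. So $V_-$ is a bundle over $S^3/K=\RP^2$ with fiber
$(B^2\times B^4)/C$.

The blow-up of $\C^3/C$ at the origin is a manifold, namely the total space of
$\mathcal O(-3)\to\CP^2$. It is covered by three charts, where the $l$th chart
has coordinates $z_l^3$ and $z_p/z_l$, $p\ne l$. Diagonal matrices and complex
conjugation lift to the blow-up. Hence we may blow up every fiber of $V_-$.
This replaces $V_-$ by a manifold $\hat V_-$, and gives a compact $8$-manifold
$Z=\hat V_-\cup V_+$ with boundary $\Sigma_s$, to which $\tau$ lifts.

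On the fibers of $V_-$ the involution is $(z_0,z_1,z_2)\mapsto(z_0,-z_1,-z_2)$.
In the chart $(u_0,u_1,u_2)=(z_0^3,\,z_1/z_0,\,z_2/z_0)$ it fixes exactly the
set $u_1=u_2=0$. In the other two charts it fixes exactly the points of the
projective line $\Lambda=\{[0:z_1:z_2]\}$ in the exceptional divisor $\CP^2$.
On $V_+$ it fixes the set $v=0$. So the fixed point set in $Z$ has two
$4$-dimensional components: $X_1$, which meets $V_+$, and
$X_2=S^3\times_K\Lambda$. Both lie in the interior, so $\tau$ is free on
$\Sigma_s$.

Removing $X_1$ and the exceptional divisors from $Z$ leaves
$\Sigma_s\times(0,1]$. The removed set has codimension $\ge 2$, so $Z$ is
orientable. Also $\tau$ preserves orientation, as its fixed point set has even
codimension.

{\it The signature.} The piece $\hat V_-$ deformation retracts to a
$\CP^2$-bundle over $\RP^2$. This bundle is doubly covered by a
$\CP^2$-bundle over $S^2$, so its fourth Betti number is at most $2$.
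Moreover, $V_+\simeq\RP^2$ and $\hat V_-\cap V_+\simeq S^3/Q$. By the
Mayer-Vietoris sequence $\dim H^4(Z;\Q)\le 3$, and hence
\begin{equation}\label{eq: sign}
|\sign(\tau,Z)|\le 3.
\end{equation}

{\it The component $X_1$.} The coordinates $(u_0,u_1,u_2)$ have weights
$(12,72s,-6)$ with respect to $\theta$. So with respect to $\vartheta$ the
coordinates $(\bar u_0,u_1,u_2)$ have weights $(4,-24s,2)$, and $j$ acts on
them by conjugation. These are the weights~\eqref{eq: weights} for the triple
\[
\ba'=(1,\ 1-12s,\ 1+12s).
\]
The set $\{|u_0|\le 1,\ |u_1|^2+|u_2|^2\le 1\}$ is a $K$-invariant copy of
$B^2\times B^4$ in the blown-up fiber. On $\{z_0=1\}$, where the gluing
in~\eqref{eq: V} takes place, we have $\bar u_0=1$ and $(u_1,u_2)=(z_1,z_2)$.
Therefore the associated bundle with this fiber, together with $V_+$, forms a
copy of $V_{\ba',\bb}$ in $Z$ with zero section $X_1$. Since
$8\,e(\ba',\bb)=-16s+48s$, we get
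\begin{equation}\label{eq: X1}
|X_1\cdot X_1|=|e(\ba',\bb)|=4|s|.
\end{equation}

{\it The component $X_2$.} It is doubly covered by $S^3\times_{S^1}\Lambda$,
where $S^1$ is the identity component of $K$. The normal bundle of $X_2$ pulls
back to $S^3\times_{S^1}\nu$, where $\nu$ is the normal bundle of $\Lambda$ in
the blow-up. Parametrize $S^1$ by $3\theta$. It has two fixed points
$[0:1:0]$ and $[0:0:1]$ on $\Lambda$. At the first one the charts show that
the weight of $T\Lambda$ is $(w_2-w_1)/3$, and that the weights of $\nu$ are
$(w_0-w_1)/3$ and $w_1$. At the second one the indices $1$, $2$ are exchanged.
By the localization formula~\cite{AB}, the integral over $\Lambda$ of the
equivariant Euler class of $\nu$ is a generator of $H^2(BS^1;\Z)$ multiplied
by
\[
\frac{(w_0-w_1)w_1}{w_2-w_1}+\frac{(w_0-w_2)w_2}{w_1-w_2}
=w_1+w_2-w_0=72s-2.
\]
The generator evaluates to $\pm1$ on $S^3/S^1$, so the Euler number of
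$S^3\times_{S^1}\nu$ is $\pm(72s-2)$. Dividing by the degree of the cover
gives
\begin{equation}\label{eq: X2}
|X_2\cdot X_2|=|36s-1|.
\end{equation}

Now (B) and \eqref{eq: sign}--\eqref{eq: X2} imply
$|\rho(\tau,\Sigma_s)|\ge|36s-1|-4|s|-3\ge 32|s|-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rp7}]
Each $R_s$ has $\sec\ge 0$. It is the quotient of a homotopy $7$-sphere by a
free involution, so it is homotopy equivalent to $\RP^7$~\cite{LdM}. By
Lemma~\ref{lem: soul} it is a soul in the total space of its nontrivial line
bundle. By Proposition~\ref{prop: rp7 bundles} these total spaces are
diffeomorphic for all $s$ in some infinite set. On that set $\norm{R_s}$ is
unbounded by Proposition~\ref{prop: BL}, so by Lemma~\ref{lem: invariance}
infinitely many of the corresponding $R_s$ are pairwise non-homeomorphic.
\end{proof}

\section{Finiteness results for souls of dimension $\le 4$}
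\label{sec: finite}

The next proposition follows from standard results. For the case of
$4$-manifolds with finite fundamental group, which uses no curvature
assumption, compare~\cite{HK}.

\begin{prop}\label{prop: low dim}
The closed orientable manifolds of $\sec\ge 0$ and dimension $n\le 4$ in a
given homotopy type lie in finitely many homeomorphism types.
\end{prop}
\begin{proof}
Let $S_1,S_2,\dots$ be such manifolds, with fundamental group $\pi$. It is
enough to show that two of them are homeomorphic.

Suppose first that $n\le 3$ or that $\pi$ is infinite. By the splitting
theorem~\cite{CG}, the universal cover of $S_l$ is isometric to
$X_l\times\R^d$, where $X_l$ is compact and simply-connected, and $\pi$ acts
by a product of isometric actions. The number $d$ depends only on $\pi$, and
$\dim X_l=n-d\le 3$. Hence $X_l$ is a point or is equivariantly diffeomorphic
to a unit sphere with an orthogonal action. In dimension $2$ this follows from
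uniformization, and in dimension $3$ from Hamilton's
theorems~\cite{Ham1, Ham2}, since Ricci flow preserves isometries.

The action of $\pi$ on $\R^d$ is proper and cocompact, so its kernel is the
maximal finite normal subgroup of $\pi$. By Bieberbach's theorem, after
affine conjugation this action is independent of $l$. Thus $S_l$ is
diffeomorphic to a free isometric quotient of a fixed product $X\times\R^d$,
where $X$ is a point or a unit sphere, and only the action on $X$ depends on
$l$. These quotients have $\sec\in[0,1]$, uniformly bounded diameters, and
equal volumes. Cheeger's finiteness theorem~\cite{Che} finishes this case.

Now let $n=4$ and let $\pi$ be finite. Choose homotopy equivalences
$f_l\co S_l\to S_1$. By duality their Whitehead torsions satisfy
$\tau(f_l)+\tau(f_l)^*=0$. The involution $*$ is trivial modulo torsion, so
$\tau(f_l)$ lies in the finite torsion subgroup of $\Wh(\pi)$. Passing to a
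subsequence with constant torsion and using the composition formula, we may
assume that all $f_l$ are simple. For finite $\pi$ the topological surgery
sequence and s-cobordism theorem hold in dimension
$4$~\cite[Theorems 7.1A and 11.3A]{FQ}. The group $L_5^s(\pi)$ is finite. The
set $[S_1,F/\mathrm{Top}]$ is determined up to finite ambiguity by a class in
$H^4(S_1;\Z)$ that measures the difference of signatures, so homotopy
equivalences have only finitely many normal invariants. Hence the topological
simple structure set of $S_1$ is finite, and two of the $S_l$ are
homeomorphic.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm: range}]
All souls in a given manifold are homotopy equivalent, so
Proposition~\ref{prop: low dim} shows that $n\ge 5$ is necessary in (i) and
(ii). According to~\cite[Theorem 1.3]{BKS}, if $\pi_1(N)$ is finite and $N$
contains orientable souls $S$ of dimension $n\ge 5$ and codimension $\le 3$
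such that the pairs $(N,S)$ lie in infinitely many diffeomorphism types, then
$n$ is odd. This completes the proof of (ii).
\end{proof}

\begin{rmk}
In Theorem~\ref{thm: range}(i) orientability of the souls is used only to
bound Whitehead torsion when $n=4$ and the fundamental group is finite; we do
not know whether it can be dropped there. For finite fundamental groups and
arbitrary $k$, our examples and those of~\cite[Theorem 1.1]{BKS}, which have
$n\ge 7$ and $k\ge 4$, leave only the case $n=6$, $k\ge 4$ undecided for
orientable souls.
\end{rmk}

\end{document}
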